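\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,times}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\nxt}{\operatorname{next}}
\newcommand{\dep}{\operatorname{depth}}
\newcommand{\hgt}{\operatorname{height}}
\newcommand{\Probe}{\textnormal{\textsc{Probe}}}
\newcommand{\Search}{\textnormal{\textsc{Search}}}
\newcommand{\Escape}{\textnormal{\textsc{Escape}}}

\begin{document}

\title{Competitive Search in Arbitrary Graphs with Predictions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A searcher looks for a target at distance $D$ in an unknown unweighted graph of maximum degree $\Delta$. Every vertex carries a {\em prediction} of its distance to the target, and an unknown number $\eta$ of the predictions are arbitrarily wrong. Banerjee, Cohen-Addad, Gupta and Li solved this problem on trees and left general graphs open. We give a deterministic strategy of cost $D+O(\Delta^{3/2}\eta^{5/2})$ on every graph. The exponent $5/2$ is optimal: already for $\Delta=3$, randomized strategies need expected cost $D+\Omega(\eta^{5/2}/\log^3\eta)$. The strategy can be given an asymptotically optimal tradeoff between consistency and robustness, and the dependence on $\eta$ stays polynomial when all the remaining predictions may be off by a constant. When the graph is known in advance, we show that the optimal exponent is $2$. For known graphs of doubling dimension $\alpha$ we obtain cost $D+2^{O(\alpha)}\eta$, which proves a conjecture of the same authors.
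\end{abstract}

\section{Introduction}

In a search problem, a mobile {\em searcher} starts at an origin and must reach a {\em target} whose position it does not know. Its cost is the distance it travels, and competitive analysis compares this cost with the distance $D$ from the origin to the target. The classical results concern environments with very little branching. The optimal deterministic ratio is 9 on the line~\cite{beck} and $1+2m^m/(m-1)^{m-1}$ on a star of $m$ rays~\cite{gal,baeza}; see~\cite{alpern} for an account of the area. Richer environments admit no such guarantee. In a binary tree, every strategy can be forced to travel a distance of $\Omega(2^D)$.

Information about the target therefore matters most beyond the line and the star, where it can reduce the cost from exponential to linear. This is also where misleading information can do the most harm. We ask whether a searcher can tolerate a limited amount of false information in {\em every} graph, and at what price.

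\subsection{Searching with predictions}

Algorithms with predictions~\cite{lykouris,purohit} receive hints that may be false. They are judged by their {\em consistency} (the performance when the hints are right), their {\em robustness} (the performance when the hints are arbitrary), and the way their cost grows with the error. Angelopoulos~\cite{hint,star} studied these measures on the line and the star. In~\cite{star}, the hint is a direction, a position, or a string of $k$ bits, and the searcher may also specify a {\em tolerance} $H$, such as the number of wrong bits it wishes to withstand. The latter setting is called that of {\em weak predictions}.

In a binary tree, even $k$ correct bits leave a cost of $\Omega(2^{D-k})$. For large environments it is thus natural to let the searcher collect hints as it moves. There are two basic kinds of local hint.

\medskip\noindent
{\bf Each vertex predicts a {\em direction}.} \ The hint is an edge that supposedly leads towards the target, as in the networks with liars of~\cite{hanusse}; random errors are studied in~\cite{boczkowski}. Adversarial errors have an exponential price. If all hints in a binary tree of depth $D$ point to the root, then they say nothing about the target, although at most $D+1$ of them are wrong.

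\medskip\noindent
{\bf Each vertex predicts its {\em distance} to the target.} \ This is the information provided by the evaluation function in heuristic search, and it is the model we study. The error $\eta$ is the number of vertices whose prediction is wrong, regardless of how wrong it is.

\medskip

The second model is due to Banerjee, Cohen-Addad, Gupta and Li~\cite{banerjee}. For unknown {\em trees} of maximum degree $\Delta$, they obtained cost $(1+\varepsilon)D+O(\Delta\eta/\varepsilon)$ and a lower bound of $\Omega(\Delta\eta)$. They posed the extension to general graphs as an open problem, even under the assumption of bounded doubling dimension. For the easier setting in which the graph and all predictions are known in advance, they obtained cost $D+2^{O(\alpha)}\eta^2$ in doubling dimension $\alpha$, and conjectured that $D+2^{O(\alpha)}\eta$ is achievable.

DePavia, Tani and Vakilian~\cite{depavia} treated general unknown graphs, including weighted ones, under measures based on the magnitude of the errors. Their bound for absolute errors contains the number of vertices multiplied by the largest overestimate, so a single wrong prediction can make it as large as the graph. For known graphs they obtained cost $D+O(\rho\eta)$, where $\rho$ is the distortion of an embedding into a path or a cycle. To our knowledge, no bound of the form $D+\mathrm{poly}(\Delta,\eta)$ was known for general graphs, in either setting.

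\subsection{Contribution}

Our main result resolves the open problem of~\cite{banerjee}. We give a deterministic strategy, which needs no knowledge of $D$, $\Delta$ or $\eta$, whose cost on every unknown graph is
\[
D+O\big(\Delta\,\eta^{5/2}\min\{\Delta,\eta\}^{1/2}\big)
\]
(Theorem~\ref{thm:upper}). We also prove that the exponent $5/2$ is the right one. Randomized strategies need cost $D+\Omega(\eta^{5/2}/\log^3\eta)$ when $\Delta=3$, and $D+\Omega(\Delta\eta^{5/2})$ when $\Delta\geq\eta$ (Theorem~\ref{thm:lower}). Hence, in bounded degree, the price of $\eta$ errors is $\eta^{5/2}$ up to logarithmic factors, whereas on trees it is linear. For large degrees we do not determine the exact price; for instance, when $\Delta\geq\eta$ our bounds differ by a factor of $\sqrt\eta$.

The strategy of~\cite{banerjee} balances its effort among subtrees, which have no counterpart in a graph with cycles. We use instead two properties that hold in all graphs. Walking uphill from an overestimated vertex leads only to overestimated vertices, so there are few of them to examine. Walking downhill never increases the sum of the predicted and the true distance, so progress is preserved until a local inconsistency reveals itself. For the lower bound, the difficulty is to build a graph of degree three in which many distant vertices have almost the same distance function.

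We then extend the upper bound in the two directions considered in~\cite{star}. The strategy can be made $(1+\varepsilon)$-consistent while staying within a factor $O(1/\varepsilon)$ of any given strategy without predictions, and this tradeoff is optimal up to a constant (Theorem~\ref{thm:robust}). Moreover, if all predictions may be off by $\tau$, and $\eta$ counts only the larger errors, then cost $\Delta^{O(\tau)}(D+\eta^{O(1)})$ is achievable (Theorem~\ref{thm:weak}).

Finally, for known graphs we obtain cost $D+O(\min\{\Delta\eta^2,2^{5\alpha}\eta\})$ (Theorem~\ref{thm:known.upper}). The second term proves the conjecture of~\cite{banerjee}. The first is tight up to a constant for $\Delta\geq\eta$, and up to logarithmic factors for $\Delta=3$ (Theorem~\ref{thm:known.lower}). Thus having a map improves the exponent from $5/2$ to $2$.

\section{Preliminaries}

The environment is a finite, connected, undirected graph $G$ with unit edge lengths and maximum degree at most $\Delta$, where $\Delta\geq2$. The searcher starts at the origin $o$ and pays 1 for each step along an edge. It recognizes the target $t\neq o$ upon visiting it. We write $d(v)=\dist(v,t)$ and $D=d(o)$. Each vertex $v$ has a prediction $f(v)$. We take it to be a nonnegative integer, since rounding creates no new errors. A vertex is {\em correct} if $f(v)=d(v)$ and {\em wrong} otherwise, and $\eta$ is the number of wrong vertices.

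When the graph is unknown, a visit to $v$ reveals the names and the predictions of $v$ and of its neighbors, as in~\cite{banerjee}. The {\em observed graph} consists of all edges with a visited endpoint, and the {\em observed distance} is the distance in this graph. The search ends as soon as $t$ is visited. Statements about the outcome of a procedure always assume that this has not happened.

We use the quantities
\[
e(v)=f(v)-d(v) \qquad\text{and}\qquad \varphi(v)=f(v)+d(v),
\]
which the searcher does not know. A vertex is a {\em sink} if none of its neighbors has a smaller prediction. For every other vertex $v$, let $\nxt(v)$ be a neighbor of smaller prediction, chosen by a fixed rule. The {\em descent} from $v$ is the path $v,\nxt(v),\nxt(\nxt(v)),\ldots$, which ends at a sink. Since $d$ changes by at most 1 along an edge,
\begin{equation}
\varphi(\nxt(v))\leq\varphi(v). \label{eq:descent}
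\end{equation}
An edge $uv$ is {\em smooth} if $|f(u)-f(v)|\leq1$. Its {\em charge} from $u$ to $v$ is then $c(u,v)=1+f(u)-f(v)\in\{0,1,2\}$, and
\begin{equation}
e(v)\geq e(u)-c(u,v), \qquad |\varphi(u)-\varphi(v)|\leq2. \label{eq:smooth}
\end{equation}
A path of $j$ smooth edges from $p$ to $v$ has total charge $j+f(p)-f(v)$.

A vertex is {\em flagged} if it is a visited sink, or an endpoint of an observed edge that is not smooth. A flagged vertex other than $t$ is wrong or has a wrong neighbor. Hence there are at most $(\Delta+1)\eta$ such vertices.

\section{Search in an unknown graph}

We begin with the upper bound and then prove the lower bound. Sections~\ref{sec:robust} and~\ref{sec:weak} treat robustness and weak predictions.

\begin{theorem}\label{thm:upper}
There is a deterministic strategy that finds the target in every unknown graph at cost $D+O\big(\Delta\,\eta^{5/2}\min\{\Delta,\eta\}^{1/2}\big)$. It needs no knowledge of $D$, $\Delta$ or $\eta$.
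\end{theorem}

The strategy works with an integer tolerance $H\geq1$, which is its current guess for $\eta$. It has two parts. The local procedure $\Probe$, applied to an overestimated vertex, uncovers a vertex that is closer to the target and is either flagged or has a small prediction. The recursive procedure $\Search$ decides where to probe, and makes sure that this happens only $O(\Delta\eta)$ times.

Let $c_p(v)$ be the least charge of a smooth path from $p$ to $v$, or $\infty$ if there is none. For an integer $\theta$, define the {\em cone} $C_\theta(p)=\{v: c_p(v)\leq\theta\}$. The cones of $p$ are nested, and each is connected through smooth edges because charges are nonnegative. By~\eqref{eq:smooth}, every vertex of $C_{e(p)-1}(p)$ is wrong. We first show how to explore the small cones. The idea of advancing in strips comes from the piecemeal exploration of Awerbuch, Betke, Rivest and Singh~\cite{awerbuch}.

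\begin{lemma}\label{lem:cone}
Let $C$ be the largest cone of $p$ with at most $H$ vertices (possibly $C=\emptyset$). A searcher at $p$ can visit all of $C$, compute $c_p$ on $C$, and return to $p$ in $O(H^{3/2})$ steps.
\end{lemma}

\begin{proof}
Suppose that $C_\theta=C_\theta(p)$ has at most $H$ vertices, all visited and labeled with their values of $c_p$. Other vertices have label $\infty$. We describe an attempt to advance to some $\theta'>\theta$. To {\em relax} a vertex $v$, consider each smooth edge $vw$. If $\mathrm{label}(v)+c(v,w)$ is at most $\theta'$ and smaller than $\mathrm{label}(w)$, make it the label of $w$, step to $w$, relax $w$, and step back. The attempt tours a spanning tree of $C_\theta$ and relaxes each of its vertices. If $\theta=-1$, it instead labels $p$ with 0 and relaxes $p$. As soon as more than $H$ vertices have finite labels, the attempt fails: the searcher retraces its steps and erases the new labels.

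Every finite label is the charge of a walk from $p$ and is at most $\theta'$. In a successful attempt each labeled vertex is relaxed with its final label, so by induction along paths of least charge all of $C_{\theta'}$ is labeled correctly. Thus the attempt succeeds exactly when $|C_{\theta'}|\leq H$. Old labels never change, and the label of a new vertex decreases within $(\theta,\theta']$. An attempt that labels $n$ new vertices therefore takes $O(H+(\theta'-\theta)n)$ steps.

Start from $\theta=-1$ and advance by $\lceil\sqrt H\rceil$ at a time, until an attempt fails or $\theta\geq2H$. In the second case we are done, because a cone with at most $H$ vertices is contained in $C_{2H}$. In the first case, continue from the last successful value by increments of 1, until the next failure. There are $O(\sqrt H)$ attempts in all, and those with the large increment label $O(H)$ new vertices in total. The bound follows.
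\end{proof}

\medskip\noindent
{\bf Procedure $\Probe(p)$.} \ Explore the cone $C$ of Lemma~\ref{lem:cone}, and stop if it is empty. Call a vertex of $C$ {\em light} if it is incident with at most $H$ smooth edges. Let $\delta$ be the largest number of smooth edges at a light vertex, or 1 if there is no such edge, and let $b=\lfloor\sqrt{H/\delta}\rfloor\geq1$. Walk once around a spanning tree of $C$ made of smooth edges. Cut the sequence of vertices on this walk into $O(H/b)$ {\em blocks}, each of at most $b$ consecutive vertices. For a block $P$, let
\[
\lambda_P=\min_{q\in P}\big(f(p)-c_p(q)-1\big).
\]
The {\em starts} of $P$ are the vertices joined by a smooth edge to a light vertex of $P$. While passing through $P$, follow the descent from each start, marking its vertices. Stop at the first vertex that is a sink, has prediction at most $\lambda_P$, or was already marked for this block, and walk back. Abandon the block if more than $4H$ vertices get marked for it.

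\medskip

A block has at most $\delta b\leq H$ starts, so it takes $O(H)$ steps. Since $\delta\leq\min\{\Delta,H\}$, the procedure returns to $p$ after
\begin{equation}
O(H^{3/2}+H^2/b)=O\big(H^{3/2}\min\{\Delta,H\}^{1/2}\big) \label{eq:probe.cost}
\end{equation}
steps. The point of the next proof is that the one block that matters is never abandoned.

\begin{lemma}\label{lem:probe}
Suppose that $\eta\leq H$ and $e(p)\geq1$. After $\Probe(p)$, the observed graph contains a path from $p$ to a vertex $u$ such that
\begin{enumerate}
\item all vertices of the path, except possibly $u$, are wrong;
\item $d(u)<d(p)$; and
\item $u$ is flagged, or $f(u)\leq d(p)+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\theta=e(p)-1$. The cone $C_\theta(p)$ consists of wrong vertices, so it is contained in $C$ and has been visited. In particular it does not contain $t$. Let $p=p_0,p_1,\ldots$ be a shortest path to $t$. Let $j\geq1$ be the first index such that the edge $p_{j-1}p_j$ is not smooth, or the path $p_0,\ldots,p_j$ has charge greater than $\theta$. Write $q=p_{j-1}$ and $y=p_j$. The vertices $p_0,\ldots,p_{j-1}$ belong to $C_\theta(p)$, so they are wrong and visited.

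If $qy$ is not smooth, then $y$ is flagged and we take $u=y$. Otherwise $j+f(p)-f(y)\geq\theta+1$. As $d(y)=d(p)-j$, this gives
\begin{equation}
f(y)\leq d(p)+j \qquad\text{and}\qquad \varphi(y)\leq2d(p). \label{eq:exit}
\end{equation}
If $j=1$ we can again take $u=y$, so let $j\geq2$.

The path $p_0,\ldots,p_{j-1}$ is a shortest path, so $c_p(q)=j-1+f(p)-f(q)$. By the choice of $j$, we have $c_p(q)\in\{\theta-1,\theta\}$. Hence $f(q)\geq d(p)+j$ and $e(q)\geq2j-1\geq3$. By~\eqref{eq:smooth}, every smooth edge at $q$ leads to a wrong vertex. Thus $q$ is light, and $y$ is a start of a block $P$ that contains $q$. Since $f(p)-c_p(q)-1\in\{d(p),d(p)+1\}$, and $c_p$ changes by at most 2 along a smooth edge,
\[
d(p)-2b+2\leq\lambda_P\leq d(p)+1.
\]
Every start of $P$ is within $b+1$ smooth steps of $y$. By~\eqref{eq:descent},~\eqref{eq:smooth} and~\eqref{eq:exit}, every vertex $v$ marked for $P$ has $\varphi(v)\leq2d(p)+2b+2$. If $v$ is correct, this means that $f(v)\leq d(p)+b+1$. Predictions strictly decrease along a descent, and they exceed $\lambda_P$ until the searcher stops. Each descent therefore marks at most $3b$ correct vertices. In total, at most $\eta+3b\cdot\delta b\leq4H$ vertices are marked, and $P$ is not abandoned.

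Let $u$ be the first vertex on the descent from $y$ that is a sink or has $f(u)\leq d(p)+1$. All descents of the block use the same threshold $\lambda_P\leq d(p)+1$, so this descent has been visited up to and including $u$. This gives the third property. A vertex $v$ that precedes $u$ on the descent has $f(v)\geq d(p)+2$ and $\varphi(v)\leq2d(p)$. Hence $d(v)\leq d(p)-2$, and $v$ is wrong. Finally, $u$ is either $y$ or a neighbor of such a vertex, so $d(u)<d(p)$.
\end{proof}

We can now define the strategy. It runs in {\em stages}, with $H=1,2,4,\ldots$. During a stage, vertices become {\em called}, {\em expanded} and {\em probed}; these three attributes are cleared when a new stage begins.

\medskip\noindent
{\bf Procedure $\Search(z)$.} \ The searcher is at $z$, which becomes called.
\begin{enumerate}
\item If $z$ is not a sink and $\nxt(z)$ has not been called, step to $\nxt(z)$, run $\Search(\nxt(z))$, and step back.
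\item Declare $z$ expanded. Then repeatedly apply the following rules, always giving priority to (a), and return when neither applies.
\begin{enumerate}
\item[(a)] There is an uncalled vertex $u$ within observed distance $H+1$ of $z$, with $f(u)<f(z)$. Walk to $u$, run $\Search(u)$, and walk back.
\item[(b)] There is an unprobed vertex $u$ within observed distance $H$ of $z$ that is flagged, or is adjacent to an expanded vertex, or has $f(u)=f(z)$. Walk to $u$, run $\Probe(u)$, and walk back.
\end{enumerate}
\end{enumerate}

A stage begins at the current position $s$ of the searcher. It repeatedly walks from $s$ to an uncalled vertex $u$ at least observed distance, runs $\Search(u)$, and walks back. The stage is aborted as soon as more than $4H$ vertices are expanded.

Predictions strictly decrease along the recursion stack. We will use the following consequence several times: while the call at $z$ is on top of the stack, every called vertex with prediction below $f(z)$ has already returned from its call, and is therefore expanded.

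\begin{lemma}\label{lem:noreturn}
In a stage with $H\geq\eta$, no call at a correct vertex returns.
\end{lemma}

\begin{proof}
Consider the first moment at which a call at a correct vertex $z$ returns, and let $\ell=f(z)=d(z)$. Let $W$ be the set of vertices that can be reached from $z$ in the observed graph by a path whose vertices, other than $z$, are all wrong. Every vertex of $W$ is within observed distance $H$ of $z$. Call $x\in W$ {\em active} if it is expanded, or if it is probed and $e(x)\geq1$. The vertex $z$ is active. Choose an active vertex $x$ with least $d(x)$, preferring $z$ in case of a tie.

If $x$ is expanded, let $u$ be its neighbor on a shortest path to $t$. Otherwise $x\neq z$, so $d(x)\leq\ell-1$, and we let $u$ be the vertex that Lemma~\ref{lem:probe} provides for $p=x$. In both cases $d(u)<d(x)\leq\ell$, and an observed edge joins $u$ to $W$. Moreover, $u$ is adjacent to an expanded vertex, or is flagged, or has $f(u)\leq\ell$.

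Suppose that $f(u)<\ell$. Since rule (a) does not apply, $u$ has been called, and its call has returned. So $u$ is expanded and, by the choice of $z$, wrong. Suppose instead that $f(u)\geq\ell$. Then $e(u)\geq1$, so $u\in W$. Since rule (b) does not apply, $u$ has been probed. In either case $u$ is an active vertex of $W$, contrary to the choice of $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
If $\eta=0$, the searcher follows the descent from $o$ and pays $D$. Let $\eta\geq1$.

We first show that a stage with $H\geq\eta$ is not aborted. By Lemma~\ref{lem:noreturn}, all correct expanded vertices remain on the stack, so they have distinct values of $d$. Each such vertex $z$ has a wrong neighbor. Indeed, if $z$ is a sink, then its neighbor on a shortest path to $t$ is wrong. If it is not, then the call at $\nxt(z)$ has returned, so $\nxt(z)$ is wrong. The function $d$ takes at most three values on the neighbors of any vertex. Hence at most $3\eta$ correct vertices, and at most $4\eta\leq4H$ vertices in all, are expanded. Every stage is finite, since it calls and probes each vertex at most once. The target is thus found in a stage with $H\leq2\eta$.

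Now consider any stage, and let $X\leq4H+1$ be the number of vertices it expands. We count its probes. Suppose that the call at $z$ probes a vertex $u$ with $f(u)=f(z)$, and that this is not the last probe made by that call. If $u$ is a sink, it is now flagged. Otherwise $\nxt(u)$ is within observed distance $H+1$ of $z$. By the priority of rule (a), it is expanded by the time that call probes again. Thus, with at most $X$ exceptions, every probed vertex ends up flagged or adjacent to an expanded vertex. The number of probes is at most
\[
(\Delta+1)\eta+\Delta X+X=O(\Delta\eta).
\]

Call a step {\em good} if it is a forward step in line 1 of $\Search$ between two correct vertices. The other steps of the stage are of three kinds.
\begin{itemize}
\item Rule (b) accounts for $O(\Delta\eta H^{3/2}\min\{\Delta,H\}^{1/2})$ steps, by~\eqref{eq:probe.cost}.
\item Rule (a) and the outer loop start at most $X$ calls that return, and at most $X+1$ that do not. Each needs $O(H)$ steps of walking, for a total of $O(H^2)$. For the outer loop, note that between its calls all called vertices are expanded, so an uncalled vertex lies within observed distance $4H$ of $s$.
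\item Line 1 accounts for at most $X$ backward steps, and at most $2\eta$ forward steps with a wrong endpoint. This is because each vertex is entered and left by at most one forward step.
\end{itemize}
Summing over $H=1,2,4,\ldots\leq2\eta$, the number of steps that are not good is $Y=O(\Delta\eta^{5/2}\min\{\Delta,\eta\}^{1/2})$. A good step decreases $d$ by 1, and any other step increases it by at most 1. So there are at most $D+Y$ good steps, and the cost is at most $D+2Y$.
\end{proof}

We turn to the lower bound.

\begin{theorem}\label{thm:lower}
For all sufficiently large $\eta$ and every randomized strategy for unknown graphs, there is an instance with at most $\eta$ wrong vertices and maximum degree $3$ on which the expected cost is $D+\Omega(\eta^{5/2}/\log^3\eta)$. If maximum degree $\Delta\geq\eta$ is allowed, the bound becomes $D+\Omega(\Delta\eta^{5/2})$.
\end{theorem}

The lower bound of~\cite{banerjee} for trees attaches $\Delta$ paths to one vertex, with predictions that grow along each path. We replace that vertex by a structure with many more attachment points. An {\em $(N,R,\mu)$-hub of degree $\Delta$} is a connected graph $\Gamma$ of maximum degree at most $\Delta$, together with $N\geq2$ {\em terminals} $a_0,\ldots,a_{N-1}$ and a labeling $F$ of its vertices by nonnegative integers, such that:
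\begin{itemize}
\item the terminals have degree less than $\Delta$ and label $R$, and any two are at distance $R$, where $R$ is even;
\item for each $i$, we have $F(v)=\dist_\Gamma(a_i,v)$ for all but at most $\mu$ vertices $v$.
\end{itemize}

Our constructions are assembled from trees. An {\em $(n,k,l)$-broom} is a rooted tree with $n$ leaves, all at depth $k+l$, in which the root and all vertices of depth at least $k$ have at most one child. The path of length $l$ that ends at a leaf is its {\em bristle}. Distinct bristles are disjoint. Such a tree exists with maximum degree at most $\Delta$ whenever $(\Delta-1)^{k-1}\geq n$.

To compute distances from a vertex $x$ we use the following {\em gluing rule}. Let a graph be a union of edge-disjoint connected {\em pieces}. Its {\em ports} are $x$ and the vertices that lie in several pieces. Suppose that each port $u$ can be reached from $x$ by a walk of length $g(u)$, that $g(x)=0$, and that $|g(u)-g(u')|\leq\dist_P(u,u')$ for any two ports $u,u'$ of a piece $P$. Splitting a shortest path at its ports shows that $\dist(x,u)=g(u)$ for every port $u$. Consequently, for $v\in P$, the distance $\dist(x,v)$ is the minimum of $g(u)+\dist_P(u,v)$ over the ports $u$ of $P$.

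\begin{lemma}\label{lem:hub}
\textup{(i)} For every $k\geq2$ there is a $(2^{k-1},6k^2,O(2^kk^2))$-hub of degree $3$.
\textup{(ii)} For $2\leq m\leq\Delta$ there is an $(m\lfloor\Delta/2\rfloor,2,m)$-hub of degree $\Delta$.
\end{lemma}

\begin{proof}
For (ii), take $m$ classes of $\lfloor\Delta/2\rfloor$ terminals. For each pair of classes, add a vertex of label 3 adjacent to all their terminals. The only exceptions for a terminal are the terminal itself and its $m-1$ neighbors.

For (i), let $N=2^{k-1}$, $s=3k$, $\rho=ks$ and $R=2\rho$. The hub consists of the following trees of maximum degree 3.
\begin{itemize}
\item For each $i$, the tree $Q_i$ is an $(N,k,0)$-broom with root $a_i$, in which every edge is replaced by a path of length $s$. Its leaves have depth $\rho$ and are named $m_{ij}$, for $0\leq j<N$. We identify $m_{ij}$ with $m_{ji}$, and call these vertices {\em junctions}.
\item The tree $W$ is an $(N,k,\rho)$-broom with a new root $\omega$, whose leaves are the terminals.
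\item The tree $Y$ is an $(N(N+1)/2,2k,s)$-broom with root $\omega$, whose leaves are the junctions.
\end{itemize}
Terminals have degree 2, and junctions have degree at most 3. Set $F=R$ on $W\setminus\{\omega\}$, and
\[
F(v)=\rho+k+\dep(v)\ \text{ on } Y, \qquad F(v)=\rho+2s+\hgt(v)\ \text{ on } Q_j\setminus\{a_j\},
\]
where the height is the distance to the leaves below $v$. Both formulas give $\rho+6k$ at the junctions.

Fix $i$. We apply the gluing rule with $x=a_i$ and
\[
g(a_j)=2\rho\ \ (j\neq i), \qquad g(\omega)=\rho+k, \qquad g(m_{ij})=\rho\ \ (\text{all } j),
\]
and with $g=\rho+2s$ at all other junctions. These lengths are attained by reaching $a_j$ through $m_{ij}$, and the other junctions through $\omega$. The required inequalities follow from five facts. Two terminals are at distance at least $2\rho$ in $W$. A terminal is at distance $\rho+k$ from $\omega$ in $W$. Two junctions are at distance at least $2s$ in any of the trees. A junction is at distance $5k$ from $\omega$ in $Y$. The junctions of $Q_j$ are at distance $\rho\geq s$ from $a_j$. In particular, $\dist(a_i,a_j)=R$ for $j\neq i$.

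Let $v\in Y$ lie on none of the bristles of the junctions $m_{ij}$. The route through $\omega$ has length $F(v)$. A route through $m_{ij}$ climbs a whole bristle, so its length is at least $\rho+s+|\dep(v)-2k|\geq F(v)$. A route through another junction has length at least $\rho+2s\geq F(v)$. Hence $\dist(a_i,v)=F(v)$.

Next let $j\neq i$, and let $\Pi$ be the path from $m_{ij}$ to $a_j$ in $Q_j$. Let $v\in Q_j$ be at distance at least $s$ from $\Pi$ in $Q_j$. The vertex of $\Pi$ nearest to $v$ has some height $y\geq\hgt(v)+s$. The route through $m_{ij}$ has length $\rho+2y-\hgt(v)\geq F(v)$, and the route through $a_j$ is no shorter. A route through another junction has length at least $F(v)$, with equality for a junction below $v$. Again $\dist(a_i,v)=F(v)$.

The remaining vertices are those of $W$ and $Q_i$, those of $N$ bristles of $Y$, and $O(\rho)$ vertices of each $Q_j$. Their number is $O(N\rho)=O(2^kk^2)$.
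\end{proof}

We now attach about $B^2$ long corridors to each terminal. A corridor must be walked to its middle to find out whether it holds the target. Nevertheless, a target in one corridor has a substantial effect on the distances in only $B$ corridors.

\begin{lemma}\label{lem:corridors}
Suppose that there is an $(N,R,\mu)$-hub of degree $\Delta\geq3$. Let $B,\kappa$ be positive integers with $(\Delta-1)^{\kappa-1}\geq NB^2$, and set $\sigma=R/2+\kappa$, $L=B\sigma$ and $M=(N-1)B^2$. There are $M$ instances of maximum degree at most $\Delta$, each with $D=O(L)$ and at most $\mu+O(B^2\sigma)$ wrong vertices, on which every deterministic strategy has average cost at least $(M-1)L/2$.
\end{lemma}

\begin{proof}
For $1\leq i<N$, let $T_i$ be a $(B,\kappa,2L)$-broom rooted at $a_i$, with a {\em small} $(B,\kappa,\sigma)$-broom rooted at each of its leaves. The tree $T_i$ has $B^2$ leaves, all at depth $h=2\kappa+2L+\sigma=O(L)$. Let $T_0$ be an $(M,\kappa,h-\kappa)$-broom rooted at $a_0$, whose leaves are the leaves of $T_1,\ldots,T_{N-1}$. The bristles of $T_0$ are the {\em corridors}. Let $G_0$ be the union of the hub $\Gamma$ and these trees, with origin $a_0$ and predictions
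\[
f(v)=L+h+F(v)\ \text{ on }\Gamma, \qquad f(v)=L+h+R+\dep(v)\ \text{ on each tree}.
\]
There is one instance $G_x$ for each leaf $x$. Its target is the vertex at distance $L$ from $x$ on the corridor of $x$. Its graph is obtained from $G_0$ by deleting the edge that leads from the target towards $a_0$, which we call the {\em cut edge} of $x$. The target thus hangs from $x$ on a path of length $L$, and $d(v)=L+\dist(x,v)$ outside this path.

Let $x\in T_i$, where $i\geq1$. We apply the gluing rule in $G_x$. The pieces are $\Gamma$, the trees $T_1,\ldots,T_{N-1}$, and the two parts of $T_0$. Set $g(a_i)=h$, and $g(a_j)=h+R$ for $j\neq i$. Set $g(x')=\dist_{T_i}(x,x')$ for the leaves of $T_i$, and $g(x')=2h+R$ for the other leaves. These lengths are attained, and the inequalities are immediate in all pieces except the part of $T_0$ that contains $a_0$. The leaves of that part have values in $[2\sigma,2h+R]$. This interval has length $2(h-\kappa)$, which is at most the distance between two leaves in $T_0$, and all its points are within $h$ of $g(a_0)$. So the rule applies, and $D=L+h+R=O(L)$.

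We count the wrong vertices. On the hub, $\dist(x,v)=h+\dist_\Gamma(a_i,v)$, so at most $\mu$ vertices are wrong. All vertices of the trees $T_j$ with $j\notin\{0,i\}$ are correct. The tree $T_i$, together with the $B$ corridors that end in the small broom of $x$, has $O(B^2\sigma)$ vertices.

Let $v$ be any remaining vertex of $T_0$. The route from $x$ through $a_0$ has length $h+R+\dep(v)$, so $v$ is wrong only if some leaf $x'\neq x$ gives a shorter route. If $v$ is not on the corridor of $x'$, that route has length at least
\[
2\sigma+(h-\kappa)+|\dep(v)-\kappa|\geq h+R+\dep(v),
\]
so it is not shorter. If $v$ is on the corridor of $x'$, at distance $y$ from $x'$, then the route is shorter exactly when $g(x')+y<2h+R-y$. This never holds for $x'\notin T_i$. For $x'\in T_i$ outside the small broom of $x$ we have $g(x')\geq2(h-\kappa)$, so it implies $y<\sigma$. This adds at most $B^2\sigma$ wrong vertices.

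Finally, a deterministic strategy behaves in $G_x$ as it does in $G_0$ with no target, until it first visits an endpoint of the cut edge of $x$. Distinct cut edges are at distance at least $L$ in $G_0$. Hence the $j$-th cut edge to be reached in $G_0$ is reached after at least $(j-1)L$ steps. Averaging over $j$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The bound on the average cost in Lemma~\ref{lem:corridors} extends to randomized strategies by fixing their random choices. For degree 3, use Lemma~\ref{lem:hub}(i) with $B=\lceil\sqrt N\rceil$ and $\kappa=2k+1$, so that $\sigma=\Theta(k^2)$. The number of wrong vertices is $O(Nk^2)$, which is at most $\eta$ for a suitable $N=2^{k-1}=\Theta(\eta/\log^2\eta)$. The cost is $\Omega(NB^3\sigma)=\Omega(\eta^{5/2}/\log^3\eta)$.

For $\Delta\geq\eta$, use Lemma~\ref{lem:hub}(ii) with $m=\lfloor\eta/2\rfloor$, and let $B=\lfloor\gamma\sqrt\eta\rfloor$ for a small constant $\gamma>0$. Since $NB^2\leq\Delta^3\leq(\Delta-1)^5$, we can take $\kappa=6$ and $\sigma=7$. There are at most $\eta$ wrong vertices, and the cost is $\Omega(NB^3)=\Omega(\Delta\eta^{5/2})$. In both cases $D=O(L)$ is of lower order than the cost.
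\end{proof}

\subsection{Consistency and robustness}\label{sec:robust}

Theorem~\ref{thm:upper} gives consistency 1, but it offers little when most predictions are wrong. We remedy this by the standard device of interleaving two strategies with doubling budgets. As in~\cite{banerjee}, we use the predictions near the origin to guard against a wrong prediction at the origin itself. Write $D+\Phi$ for the bound of Theorem~\ref{thm:upper}.

\begin{theorem}\label{thm:robust}
Let $A$ be a deterministic strategy that ignores predictions, and let $0<\varepsilon\leq1$. There is a deterministic strategy whose cost on every instance is at most
\[
\min\big\{(1+\varepsilon)D+O(\Phi+\eta/\varepsilon),\ O(\mathrm{cost}(A)/\varepsilon)\big\}.
\]
For deterministic strategies of consistency $1+\varepsilon$, the factor $1/\varepsilon$ in the second term is optimal up to a constant.
\end{theorem}

\begin{proof}
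Let $\gamma=\varepsilon/48$. For $T=1,2,4,\ldots$, set $m=\lfloor\gamma T\rfloor$ and make the following excursions from the origin. First, run $A$ for $m$ steps. Second, visit $2m+1$ vertices by depth-first search, and let $\nu$ be the median of their predictions. Third, if $\nu\leq T$, run the strategy of Theorem~\ref{thm:upper} for $3T$ steps. Each round costs $O(T)$, and the search ends once $\gamma T\geq\mathrm{cost}(A)$. This gives the second term.

Let $T_0=\max\{\Phi,\eta/\gamma\}$. If $T\geq T_0$, then at most $m$ of the sampled predictions are wrong, so $|\nu-D|\leq2m\leq T/2$. If the third excursion takes place in such a round, then $D+\Phi\leq3T$ and it finds the target. It does take place if also $T\geq2D$. Hence the values of $T$ sum to at most $4\max\{T_0,2D\}$. The first two excursions cost at most $6\gamma T$ per round, and $\varepsilon D+O(T_0)$ in total. Unsuccessful third excursions cost $O(T_0)$ in total, and a successful one costs at most $D+\Phi$.

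Optimality already holds on the line; compare~\cite{hint}. Let the predictions be exact for a vertex at a large distance $n$ to the right. A $(1+\varepsilon)$-consistent searcher reaches that vertex without going farther than $\varepsilon n/2$ to the left. A target at distance $\lfloor\varepsilon n/2\rfloor+1$ to the left therefore costs at least $n$, whereas the doubling strategy finds it at cost $O(\varepsilon n)$.
\end{proof}

\subsection{Extension to weak predictions}\label{sec:weak}

We now allow every prediction to be slightly wrong. Given an integer tolerance $\tau\geq1$, call $v$ {\em accurate} if $|f(v)-d(v)|\leq\tau$, and an {\em outlier} otherwise. As in the classical analysis of heuristic search~\cite{pohl}, the cost must be exponential in $\tau$. Indeed, in a complete $(\Delta-1)$-ary tree of depth $\tau$, the constant prediction $\tau$ has no outliers, wherever the target is. The dependence on the number of outliers, however, remains polynomial. We make no attempt to optimize its degree.

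\begin{theorem}\label{thm:weak}
Given $\tau$ and $\Delta$, there is a deterministic strategy for unknown graphs of cost $\Delta^{O(\tau)}(D+\eta^9)$, where $\eta$ is now the number of outliers.
\end{theorem}

\begin{proof}
It suffices to achieve cost $\Delta^{O(\tau)}(D+H^9)$ for a given $H\geq\max\{\eta,1\}$. We can then, for $T=1,2,4,\ldots$, run that strategy with $H=\lfloor T^{1/9}\rfloor$ for $\Delta^{O(\tau)}T$ steps and return to the origin.

We first define a procedure $\Escape(z)$. Call a vertex {\em low} if its prediction is smaller than $f(z)$. For a vertex $y$, let $S(y)$ be the set of last vertices of paths $y=q_0,\ldots,q_j$, with $j\geq0$, in which $q_0,\ldots,q_{j-1}$ are not low and $f(q_i)\leq f(y)+2\tau-i$ for all $i$. The procedure maintains a set of {\em anchors}, which contains $z$ and every low vertex it has seen. For each anchor $x$, it visits every vertex $p$ within distance $3\tau+1$ of $x$, and does the following.
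\begin{enumerate}
\item Starting from $K=\{p\}$, it repeats $H+1$ times: visit and add to $K$ a vertex $v\notin K$ of largest {\em key} among those adjacent to $K$. The key of $v$ is $f(v)$ minus the length of a shortest path from $p$ to $v$ whose other vertices lie in $K$.
\item For each $y$ in or adjacent to $K$, it explores $S(y)$ in breadth-first order, visiting the members that are not low. It gives up on $y$ if there are more than $H$ of them. If it does not give up, and $S(y)$ contains no anchor, then all vertices of $S(y)$ become anchors.
\end{enumerate}
The procedure stops when it has seen $H+1$ low vertices, which it then {\em reports}, or when all anchors have been processed.

A set $S(y)$ that is added to the anchors contains an outlier or a neighbor of one. Otherwise, by induction along a shortest path from $y$ to $t$, every vertex of that path would be accurate and in $S(y)$, and $t$ would have been visited. The added sets are disjoint, so there are at most $(\Delta+1)H$ of them, and there are $O(\Delta H^2)$ anchors. The procedure therefore makes $n=\Delta^{O(\tau)}H^4$ visits. Each takes at most $n$ steps through vertices visited earlier, so the cost is $\Delta^{O(\tau)}H^8$.

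We claim that if $z$ is accurate, then $\Escape(z)$ reports $H+1$ low vertices. Suppose not, and let $x$ be an anchor with least $d(x)$ at the end. Then $d(x)\leq d(z)\leq f(z)+\tau$. Let $p$ be the vertex at distance $3\tau+1$ from $x$ on a shortest path to $t$; it exists because $t$ was not visited. One of the $H+1$ vertices added to $K$ is accurate, and its key is at most $d(p)+\tau$. Just before that vertex is added, let $y$ be the first vertex outside $K$ on a shortest path from $p$ to $t$. Its key is $f(y)-\dist(p,y)\leq d(p)+\tau$, so $\varphi(y)\leq2d(p)+\tau$. Every $v\in S(y)$ then satisfies
\[
\varphi(v)\leq\varphi(y)+2\tau\leq2d(x)-3\tau-2.
\]
If $v$ is not low, then $f(v)\geq d(x)-\tau$, so $d(v)\leq d(x)-2\tau-2$ and $v$ is an outlier. Thus the procedure does not give up on $y$, and $S(y)$ ends up containing an anchor. But every member of $S(y)$ is either $y$ or adjacent to a member that is not low, so it is closer to $t$ than $x$ is. This contradiction proves the claim.

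Now modify $\Search(z)$ as follows. In line 1, visit the ball of radius $2\tau+1$ around $z$. If it contains a vertex of smaller prediction, choose one, and call it unless it has been called before. In line 2, run $\Escape(z)$, and call in turn each reported vertex that is still uncalled. We use a single stage, which is never aborted.

No call at an accurate vertex returns. For the first such call to return, one of the $H+1$ reported vertices would be accurate, and its call would have returned earlier. Next, an accurate vertex $z$ reaches line 2 only if there is an outlier within distance $2\tau+1$. Either the call at the chosen vertex has returned, or the vertex $2\tau+1$ steps from $z$ towards $t$ has prediction at least $f(z)$. Hence line 2 is reached $\Delta^{O(\tau)}H$ times. Its walks, together with those of the outer loop, cost $\Delta^{O(\tau)}H^9$.

It remains to count the calls, each of which spends $\Delta^{O(\tau)}$ steps in line 1. At most $H$ calls are at outliers, so the first call at an accurate vertex occurs within $\Delta^{O(\tau)}H^9$ steps. That vertex has prediction at most $D+\Delta^{O(\tau)}H^9$. All accurate called vertices stay on the stack, so their predictions strictly decrease. There are thus at most $D+\Delta^{O(\tau)}H^9$ calls.
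\end{proof}

\section{Search in a known graph}

In this section the searcher knows $G$ and $f$ from the start, and only the position of the target is hidden. The {\em doubling dimension} of $G$ is the least $\alpha$ such that every ball can be covered by at most $2^\alpha$ balls of half its radius. The strategy below is essentially that of~\cite{banerjee}. What is new is the analysis of the set of plausible targets.

\begin{theorem}\label{thm:known.upper}
In a known graph of maximum degree $\Delta$ and doubling dimension $\alpha$, there is a deterministic strategy of cost $D+O(\min\{\Delta\eta^2,\,2^{5\alpha}\eta\})$.
\end{theorem}

\begin{proof}
Let $S_H$ be the set of vertices $v$ such that $f$ differs from $\dist(\cdot,v)$ on at most $H$ vertices. Say that $w$ {\em separates} $u$ and $v$ if $\dist(w,u)\neq\dist(w,v)$. Two members of $S_H$ are separated by at most $2H$ vertices. In particular they are at distance at most $2H$, since at most one vertex of a shortest path between them fails to separate them.

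Consider $H=0,1,2,4,\ldots$. The searcher walks to a vertex $x$ of the first nonempty set $S_H$. For this and each later $H$, it tours a smallest tree that contains $S_H$, and returns to $x$. We have $t\in S_H$ for some $H\leq2\eta$ in the sequence, so reaching $x$ costs at most $D+4\eta$. Since $|S_0|\leq1$, it suffices to show that, for $H\geq1$, the smallest tree has $O(\Delta H^2)$ edges and also $O(2^{5\alpha}H)$ edges.

For the first bound we may assume that $G$ has more than $2H$ vertices. Let $A$ be a set of $2H+1$ vertices nearest to $x$. For a vertex $p$, let
\[
U(p)=\{v:\dist(x,v)=\dist(x,p)+\dist(p,v)\}.
\]
The sets $A$ and $U(p)$ are connected. Let $y\in S_H\setminus\{x\}$ and $r=\dist(x,y)$. Some $w\in A$ does not separate $x$ and $y$, so $\dist(x,w)\geq r/2$. Either $w$ is the midpoint of a shortest path from $x$ to $y$, or $A$ contains all vertices within distance $r/2$ of $x$. In both cases, some shortest path from $x$ to $y$ has its vertex at distance $\lfloor r/2\rfloor$ from $x$ in $A$. Let $p$ be the next vertex of that path. Then $y\in U(p)$. Since $\dist(y,p)<\dist(x,p)$, every vertex of $U(p)$ is closer to $y$ than to $x$, and so $|U(p)|\leq2H$. Thus $S_H$ lies in the union of $A$ and those sets $U(p)$ of size at most $2H$ for which $p$ has a neighbor in $A$. This union is connected and has $O(\Delta H^2)$ vertices.

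For the second bound, grow a tree from $x$. Take the members $u$ of $S_H$ in any order, and join each to the current tree by a shortest path, of length $\ell_u\leq2H$. Let $Q_u$ be the set of vertices of this path at distance less than $\ell_u/2$ from $u$. These vertices are at distance more than $\ell_u/2$ from the earlier tree, so the sets $Q_u$ are disjoint. Let $Q$ be their union. The final tree has at most $2|Q|$ edges, so it suffices to prove that $n:=2^{-5\alpha}|Q|$ is at most $2H$.

Suppose that $n>2H$. Let $r$ be the least integer such that some ball of radius $r$ contains at least $n$ vertices of $Q$, and let $z$ be its center. Each $Q_u$ has at most $H$ vertices, so the ball meets at least two of these sets, and $r\geq1$. Let $Q_u$ be the later of two such sets. Then $\ell_u/2<2r$, and hence $\dist(z,u)\leq3r$.

If some $v\in S_H$ had $\dist(z,v)>5r$, then every vertex of the ball would be within $4r$ of $u$ and farther than $4r$ from $v$. This would give more than $2H$ separating vertices. So all of $S_H$ is within distance $5r$ of $z$. Every joining path then has length at most $10r$, and all of $Q$ is within distance $10r$ of $z$. It follows that $Q$ is covered by at most $2^{5\alpha}$ balls of radius $10r/32<r$. By the choice of $r$, each contains fewer than $n$ vertices of $Q$, which contradicts $|Q|=2^{5\alpha}n$.
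\end{proof}

The hubs of Lemma~\ref{lem:hub} show that, without a bound on the doubling dimension, the quadratic dependence is necessary.

\begin{theorem}\label{thm:known.lower}
For all sufficiently large $\eta$ and every randomized strategy for known graphs, there is an instance with at most $\eta$ wrong vertices and maximum degree $3$ on which the expected cost is $D+\Omega(\eta^2/\log^2\eta)$. If maximum degree $\Delta\geq\eta$ is allowed, the bound becomes $D+\Omega(\Delta\eta^2)$.
\end{theorem}

\begin{proof}
Take an $(N,R,\mu)$-hub with $\mu\leq\eta/2$. By Lemma~\ref{lem:hub} we can have $N=\Theta(\eta/\log^2\eta)$ in the first case and $N=\Theta(\Delta\eta)$ in the second, with $R=O(\log^2\eta)$. Attach a path of length $L=\lfloor\eta/2\rfloor$ to each terminal. Use the prediction $L+F$ on the hub, and $L+R+j$ at distance $j$ along each path. Let the origin be $a_0$, and place the target at the end of a uniformly random path.

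All vertices are correct, except for at most $\mu$ in the hub and $L$ on the chosen path. The graph and the predictions do not depend on the choice. The ends of the paths are at distance at least $2L$ from one another, so the expected cost is at least $(N-1)L$, while $D\leq R+L$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{alpern}
S.~Alpern and S.~Gal.
\newblock {\em The Theory of Search Games and Rendezvous}. Kluwer, 2003.

\bibitem{hint}
S.~Angelopoulos.
\newblock Online search with a hint.
\newblock In {\em Proceedings of ITCS}, pages 51:1--51:16, 2021.

\bibitem{star}
S.~Angelopoulos.
\newblock Competitive search in the line and the star with predictions.
\newblock arXiv:2312.17539, 2023.

\bibitem{awerbuch}
B.~Awerbuch, M.~Betke, R.~L. Rivest, and M.~Singh.
\newblock Piecemeal graph exploration by a mobile robot.
\newblock {\em Information and Computation}, 152(2):155--172, 1999.

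\bibitem{baeza}
R.~A. Baeza-Yates, J.~C. Culberson, and G.~J.~E. Rawlins.
\newblock Searching in the plane.
\newblock {\em Information and Computation}, 106:234--252, 1993.

\bibitem{banerjee}
S.~Banerjee, V.~Cohen-Addad, A.~Gupta, and Z.~Li.
\newblock Graph searching with predictions.
\newblock In {\em Proceedings of ITCS}, pages 12:1--12:24, 2023. arXiv:2212.14220.

\bibitem{beck}
A.~Beck and D.~J. Newman.
\newblock Yet more on the linear search problem.
\newblock {\em Israel Journal of Mathematics}, 8:419--429, 1970.

\bibitem{boczkowski}
L.~Boczkowski, U.~Feige, A.~Korman, and Y.~Rodeh.
\newblock Searching trees with permanently noisy advice: Walking and query algorithms.
\newblock arXiv:1611.01403.

\bibitem{depavia}
A.~F. DePavia, E.~Tani, and A.~Vakilian.
\newblock Learning-based algorithms for graph searching problems.
\newblock arXiv:2402.17736, 2024.

\bibitem{gal}
S.~Gal.
\newblock Minimax solutions for linear search problems.
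\newblock {\em SIAM Journal on Applied Mathematics}, 27:17--30, 1974.

\bibitem{hanusse}
N.~Hanusse, E.~Kranakis, and D.~Krizanc.
\newblock Searching with mobile agents in networks with liars.
\newblock {\em Discrete Applied Mathematics}, 137(1):69--85, 2004.

\bibitem{lykouris}
T.~Lykouris and S.~Vassilvitskii.
\newblock Competitive caching with machine learned advice.
\newblock {\em Journal of the ACM}, 68(4):24:1--24:25, 2021.

\bibitem{pohl}
I.~Pohl.
\newblock Heuristic search viewed as path finding in a graph.
\newblock {\em Artificial Intelligence}, 1:193--204, 1970.

\bibitem{purohit}
M.~Purohit, Z.~Svitkina, and R.~Kumar.
\newblock Improving online algorithms via ML predictions.
\newblock In {\em Proceedings of NeurIPS}, pages 9661--9670, 2018.

\end{thebibliography}

\end{document}
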